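\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Wan's Series for $1/\pi$ Using Wallis's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Wan's one-parameter series for $1/\pi$ involving Legendre polynomials. After a change of parameter and a shift of the summation index, the derivative of the summand telescopes, and Wallis's formula gives the value of the sum. No elliptic integrals, product formulas, modular transformations or computer algebra are needed. The same argument proves the other three theorems of Wan's paper.
\end{abstract}

\maketitle

\section{Introduction}

Among the descendants of Ramanujan's series for $1/\pi$ \cite{Ra} are the identities
\begin{equation}\label{shape}
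\sum_{n=0}^\infty \frac{(s)_n(1-s)_n}{n!^2}\,P_n(x)\,z^n\,C(n)=\frac{c}{\pi},
\end{equation}
in which $P_n$ is the Legendre polynomial and $C$ is a polynomial of low degree. Most known examples are isolated. Wan \cite{Wan} discovered that if $C$ is allowed to be cubic, then $x$ and $z$ can depend on a continuous parameter. His main result is Theorem \ref{thm1} below.

Two approaches to \eqref{shape} are in use.
\begin{itemize}
\item Modular forms evaluated at quadratic irrationalities give series with linear $C$; see Chan, Wan and Zudilin \cite{CWZ}, and Wang and Yang \cite{WY}. These series have no free parameter.
\item Wan \cite{Wan} factorises the generating function into two elliptic integrals by Brafman's formula \cite{Br}, and applies a modular transformation. He then differentiates three times and solves four linear equations, so that Legendre's relation applies. Guillera \cite{Gu}, working with related series, observed that the linear system can be skipped once the answer is known. The other steps remain, and the differentiation is done by computer.
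\end{itemize}
We know of no earlier proof of Theorem \ref{thm1} by a different route.

The proof given here uses none of these steps. It needs only the recurrence and the integral representation of $P_n$, together with Wallis's formula, and it can be checked by hand. It is complete by the end of Section \ref{secwallis}. Section \ref{secmore} is a supplement, which treats Wan's Theorems 2--4 in the same way.

Several ideas are borrowed. Our central identity \eqref{pair} is a Wilf--Zeilberger pair \cite{WZ} with one continuous variable; discrete pairs were applied to $1/\pi$ by Ekhad and Zeilberger \cite{EZ}. Obtaining $1/\pi$ from asymptotics at a singular point is the idea of Guillera and Zudilin \cite{GZ}, who credit Aycock and Mellit, and who reach that point through algebraic transformations of series. `Companion series' containing both $P_n$ and $P_{n-1}$ occur in \cite{CWZ, Wan}, and telescoping is used in \cite{Gu} to exchange a cubic weight for a simpler one. The new point is that Wan's family has a companion series whose partial sums are given by a single elementary integral, namely \eqref{finite}.

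\section{Legendre polynomials}\label{secleg}

For real $b$ and $d$, put $\Delta=b^2-d$, $p_{-1}=0$, and
\begin{equation}\label{laplace}
p_n=\frac1\pi\int_0^\pi\bigl(b+\sqrt\Delta\,\cos\varphi\bigr)^n\,\mathrm d\varphi \qquad (n\ge0).
\end{equation}
Odd powers of $\cos\varphi$ integrate to zero, so $p_n$ is a polynomial in $b$ and $d$. Laplace's integral \cite[\S15.23]{WW} states that
\[ p_n=P_n(x)z^n \quad\text{when}\quad b=xz,\ d=z^2. \]
We always read $P_n(x)z^n$ as this polynomial in $xz$ and $z^2$. This gives it its limiting value at a parameter where $x$ has a pole and $z$ vanishes. The three-term recurrence \cite[\S15.21]{WW} becomes
\begin{equation}\label{rec}
(n+1)p_{n+1}-(2n+1)b\,p_n+nd\,p_{n-1}=0 .
\end{equation}

Let $b$ and $d$ depend on a parameter $t$, and write a prime for $\mathrm d/\mathrm dt$. Where $\Delta\neq0$, the quantity $y=b+\sqrt\Delta\cos\varphi$ satisfies $y'=b'+(y-b)\Delta'/(2\Delta)$. Hence \eqref{laplace} gives
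\begin{equation}\label{der}
p_n'=n(\mu p_n+\nu p_{n-1}), \qquad \mu=\frac{\Delta'}{2\Delta},\quad \nu=b'-\mu b .
\end{equation}

Next, for $0<s<1$, write
\[ c_n=\frac{(s)_n(1-s)_n}{n!^2},\qquad \lambda=s(1-s),\qquad\text{so that}\quad (n+1)^2c_{n+1}=(n^2+n+\lambda)c_n . \]
Multiplying \eqref{rec} by $(n^2+n+\lambda)c_n$, we get
\[ (n+1)^3c_{n+1}p_{n+1}-(2n+1)(n^2+n+\lambda)b\,c_np_n+(n+1)n^2d\,c_np_{n-1}=-\lambda d\,nc_np_{n-1}. \]
Suppose that $p_n\to0$ geometrically. Sum over $n\ge0$, and shift the index in the first and third terms. The result is
\begin{equation}\label{shift}
\sum_{n=0}^\infty c_np_nR(n)=-\lambda d\sum_{n=0}^\infty nc_np_{n-1},
\end{equation}
where
\[ R(n)=n^3+(n^2+n+\lambda)\bigl((n+2)d-(2n+1)b\bigr). \]
So a term $np_{n-1}$ can always be exchanged for $p_n$ times a cubic. All the cubics below arise in this way.

\section{Wallis's formula}\label{secwallis}

In this section $s=1/2$. Then $c_n=\binom{2n}{n}^2 16^{-n}$, and Wallis's formula states that $nc_n\to1/\pi$.

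\begin{thm}[Wan {\cite[Theorem 1]{Wan}}]\label{thm1}
If $0<k<1$, then
\begin{align*}
&\sum_{n=0}^\infty \binom{2n}{n}^2 P_n\biggl(\frac{1-2k+6k^3-k^4}{(k^2+1)(k^2+2k-1)}\biggr)\biggl(\frac{(k^2+1)(k^2+2k-1)}{16(k+1)^2}\biggr)^n\\
&\qquad\times\bigl(C_3n^3+C_2n^2+C_1n+C_0\bigr)=\frac{2(k+1)^3(k^2+1)}{\pi},
\end{align*}
where
\begin{align*}
C_3&=4(k-1)^2k^2(k^2+3k+4)^2,\\
C_2&=12(k-1)k(k^6+5k^5+10k^4+10k^3+5k^2-3k+4),\\
C_1&=9k^8+36k^7+37k^6+8k^5-9k^4-56k^3+63k^2-28k+4,\\
C_0&=(k^2+2k-1)^2(2k^4+3k^2-2k+1).
\end{align*}
\end{thm}

\begin{proof}
Put $t=k(1-k)/(1+k)$. Then
\begin{gather*}
1-t=\frac{1+k^2}{1+k},\qquad 1-6t+t^2=\frac{(k^2+2k-1)^2}{(1+k)^2},\\
1-4t-t^2=\frac{1-2k+6k^3-k^4}{(1+k)^2}.
\end{gather*}
In particular $0<t\le3-2\sqrt2<1/5$. The series is $\sum c_np_n(C_3n^3+\dots+C_0)$ with
\[ b=1-4t-t^2,\qquad d=(1-t)D,\qquad D=(1-t)(1-6t+t^2), \]
and therefore $\Delta=16t^3$. For $0\le t\le1/5$ we have $b>0$ and $b+\sqrt\Delta=1-t(2-\sqrt t)^2\le1-t$. So by \eqref{laplace},
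\begin{equation}\label{bound}
|p_n(t)|\le e^{-nt},
\end{equation}
and all the series below converge absolutely.

\smallskip
\emph{Telescoping.} Consider the polynomials
\[ W_n(t)=c_n\bigl[\bigl(2t+(1+5t)n\bigr)p_n-nDp_{n-1}\bigr]. \]
They vanish at $t=0$, since $D(0)=1$ and $p_n(0)=1$ for $n\geq0$. We have
\begin{align*}
2t\,p_n'&=3np_n-(1-t)(3-t)np_{n-1},\\
2tD\,p_{n-1}'&=3(n-1)Dp_{n-1}+(3-t)\bigl(np_n-(2n-1)b\,p_{n-1}\bigr).
\end{align*}
The first line is \eqref{der}. The second is the first at index $n-1$, with $d\,p_{n-2}$ removed by \eqref{rec}. Thus $2tW_n'=c_n(Up_n+Vnp_{n-1})$, where
\begin{align*}
U&=2t(2+5n)+3n\bigl(2t+(1+5t)n\bigr)-(3-t)n^2=4t(2n+1)^2,\\
V&=(3-t)\bigl[(2n-1)b-(1-t)\bigl(2t+(1+5t)n\bigr)\bigr]-2tD'-3(n-1)D=-16tn .
\end{align*}
As $(2n+1)^2c_n=4(n+1)^2c_{n+1}$, this says that
\begin{equation}\label{pair}
W_n'=8(n+1)^2c_{n+1}p_n-8n^2c_np_{n-1}.
\end{equation}
Summing over $n$ and integrating from $0$, we obtain
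\begin{equation}\label{finite}
\sum_{n=0}^N W_n(t)=2(2N+1)^2c_N\int_0^t p_N(\tau)\,\mathrm d\tau .
\end{equation}

\smallskip
\emph{The limit.} Fix $u>0$. At $\tau=u/N$, the integrand of $p_N$ in \eqref{laplace} is $\bigl(1-4u/N+O(N^{-3/2})\bigr)^N$, uniformly in $\varphi$. Hence $p_N(u/N)\to e^{-4u}$. By \eqref{bound} and dominated convergence,
\[ N\int_0^tp_N(\tau)\,\mathrm d\tau=\int_0^{Nt}p_N(u/N)\,\mathrm du\longrightarrow\int_0^\infty e^{-4u}\,\mathrm du=\frac14 . \]
Wallis's formula now turns \eqref{finite} into
\begin{equation}\label{linear}
\sum_{n=0}^\infty c_n\bigl[\bigl(2t+(1+5t)n\bigr)p_n-nDp_{n-1}\bigr]=\frac2\pi .
\end{equation}

\smallskip
\emph{The cubic.} Multiply \eqref{linear} by $1-t$ and apply \eqref{shift} with $\lambda=1/4$. This gives $\sum c_np_nQ(n)=2(1-t)/\pi$, where
\begin{align*}
Q(n)&=4R(n)+(1-t)\bigl(2t+(1+5t)n\bigr)\\
&=4t^2(4-t)^2n^3-12t(4-15t+8t^2-t^3)n^2\\
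&\quad+(4-44t+127t^2-72t^3+9t^4)n+(1-6t+t^2)(1-4t+2t^2).
\end{align*}
Finally, multiply by $(1+k)^4$. This replaces $t^j$ by $k^j(1-k)^j(1+k)^{4-j}$, so the coefficients of $Q$ become $C_3,C_2,C_1,C_0$, and the sum becomes $2(1+k)^3(1+k^2)/\pi$.
\end{proof}

For example, $k=1/2$ and $k=1/3$ both give $t=1/6$, where \eqref{linear} reads
\[ \sum_{n=0}^\infty\binom{2n}{n}^2\biggl(\frac5{576}\biggr)^n\biggl[(2+11n)P_n\Bigl(\frac{11}5\Bigr)-nP_{n-1}\Bigl(\frac{11}5\Bigr)\biggr]=\frac{12}\pi . \]
At $t=3-2\sqrt2$ we have $D=d=0$ and $p_n=\binom{2n}{n}(b/2)^n$, so \eqref{linear} is itself the Ramanujan-type series
\[ \sum_{n=0}^\infty\frac{(\frac12)_n^3}{n!^3}\bigl(2\sqrt2-2\bigr)^{3n}\bigl(1+(4+\sqrt2)n\bigr)=\frac{3+2\sqrt2}\pi, \]
which is also derived in \cite{Wan}.

\begin{remark}
The choices of $t$ and $W_n$ were suggested by Wan's argument, although the proof does not depend on it. His two elliptic integrals have moduli $k$ and $l=(1-k)/(1+k)$, and $t=kl$ is symmetric in them. Legendre's relation involves only first derivatives of these integrals. It should therefore correspond to a relation of first order in $x$ and $z$, and \eqref{linear} is that relation. Third derivatives appear only when $x$ is held fixed. \qed
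\end{remark}

\section{Further families}\label{secmore}

To treat the other theorems of \cite{Wan}, we repeat the proof of \eqref{linear} with general coefficients. Wallis's formula is replaced by Euler's product for the sine, in the form $nc_n\to\sin(\pi s)/\pi$. The functions $\mu$ and $\nu$ are those of \eqref{der}.

\begin{lemma}\label{lem}
Let $b,d,A,B,D$ be smooth real functions on $[0,T]$, and put $h=A'/\lambda$. Assume that:
\begin{enumerate}
\item[(i)] $b=1-\kappa t+O(t^2)$ with $\kappa>0$, $\Delta=O(t^3)$, $A(0)=0$ and $B(0)=D(0)$;
\item[(ii)] on $(0,T]$, $\Delta\ne0$ and $|b\pm\sqrt\Delta|<1$;
\item[(iii)] on $(0,T]$, there is a function $\gamma$ with $\gamma d=\nu D$ such that
\[ B'+\mu A=\mu B+\gamma=\mu D+2b\gamma-\nu B=h,\qquad D'=\nu A+\mu D+b\gamma . \]
\end{enumerate}
Then for $0<t\le T$ the sequence $p_n$ decays geometrically, and
\begin{equation}\label{general}
\sum_{n=0}^\infty c_n\bigl[(A+Bn)p_n-nDp_{n-1}\bigr]=\frac{h(0)\sin(\pi s)}{\kappa\,\pi}.
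\end{equation}
\end{lemma}

\begin{proof}
Call the summand $W_n$. By \eqref{der} and \eqref{rec},
\[ Dp_{n-1}'=(n-1)\mu Dp_{n-1}+\gamma\bigl((2n-1)b\,p_{n-1}-np_n\bigr). \]
Therefore
\begin{align*}
W_n'/c_n&=\bigl[A'+(B'+\mu A)n+(\mu B+\gamma)n^2\bigr]p_n\\
&\quad+\bigl[\nu A+\mu D+b\gamma-D'-(\mu D+2b\gamma-\nu B)n\bigr]np_{n-1},
\end{align*}
and (iii) gives $W_n'=h\,[(n+1)^2c_{n+1}p_n-n^2c_np_{n-1}]$. Since $W_n(0)=0$ by (i),
\[ \sum_{n=0}^NW_n(t)=(N+1)^2c_{N+1}\int_0^th(\tau)p_N(\tau)\,\mathrm d\tau . \]
The continuous function $\max|b\pm\sqrt\Delta|$ equals $1-\kappa t+O(t^{3/2})$ and is less than $1$ on $(0,T]$. So it is at most $1-\varepsilon t$ for some $\varepsilon>0$. By \eqref{laplace}, $|p_N(t)|\le e^{-\varepsilon Nt}$ and $p_N(u/N)\to e^{-\kappa u}$. Dominated convergence shows that $N$ times the integral tends to $h(0)/\kappa$, and \eqref{general} follows.
\end{proof}

Note that (ii) holds if $0<b<1$ and $0<\Delta<(1-b)^2$. In each case below we list all the functions in (iii), so that it can be verified by substitution.

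\subsection{A second family with $s=1/2$}

\begin{thm}[Wan {\cite[Theorem 2]{Wan}}]\label{thm2}
If $(\sqrt{41}-5)/8<k<1$ and $g=4k^2-3k+1$, then
\[ \sum_{n=0}^\infty\binom{2n}{n}^2P_n\biggl(\frac{1-3k+2k^2-2k^3}{g}\biggr)\biggl(\frac{-(1+k)g}{64k}\biggr)^n\sum_{j=0}^3C_jn^j=\frac{8k^{3/2}g}{\pi}, \]
where
\begin{align*}
C_3&=4(k-1)^2(2k-1)(4k^2+3k+1)^2/(k+1),\\
C_2&=12(k-1)(2k-1)(16k^4+k^2-1),\\
C_1&=288k^6-400k^5+102k^4+97k^3-93k^2+47k-9,\\
C_0&=2(32k^6-44k^5+9k^4+16k^3-14k^2+6k-1).
\end{align*}
\end{thm}

\begin{proof}
Take $t=1-k$, so that a prime means $-\mathrm d/\mathrm dk$. Here
\begin{gather*}
b=\frac{2k^4+k^2+2k-1}{4k},\qquad d=\frac{(1+k)^2g^2}{16k^2},\qquad \Delta=-\frac{(1-k^2)^3}4,\\
\kappa=2,\qquad \mu=\frac{3k}{1-k^2},\qquad \nu=-\frac{(2k+1)g}{4k^2(1-k)} .
\end{gather*}
Condition (ii) holds because $|b\pm\sqrt\Delta|=\sqrt d=1-(1-k)(4k^2+5k-1)/(4k)$. Conditions (i) and (iii) hold with
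\begin{gather*}
A=\frac{2(1-k^2)}{k^{1/2}},\qquad B=\frac{4(2-k^2)}{k^{1/2}},\qquad D=\frac{(2k-1)(1+k)g}{k^{3/2}},\\
\gamma=\frac{4(1-4k^2)}{k^{3/2}(1-k^2)},\quad h=\frac{4(1+3k^2)}{k^{3/2}},\quad D'=-\frac{40k^4-6k^3-5k^2-4k+3}{2k^{5/2}} .
\end{gather*}
So the sum \eqref{general} is $8/\pi$. Multiply it by $k^{3/2}g$ and apply \eqref{shift}. With $M=16k^2/(1+k)$, the factor multiplying $c_np_n$ becomes
\[ 4(2k-1)MR(n)+2kg\bigl(1-k^2+2(2-k^2)n\bigr). \]
This expands to $\sum C_jn^j$, using $Mb=8k^4-8k^3+12k^2-4k$ and $Md=16k^5-8k^4-7k^3+11k^2-5k+1$.
\end{proof}

At $k=1/2$ the function $D$ vanishes, and \eqref{general} is directly Wan's series
\[ \sum_{n=0}^\infty\binom{2n}{n}^2P_n\Bigl(\frac12\Bigr)\Bigl(\frac3{128}\Bigr)^n(3+14n)=\frac{8\sqrt2}\pi . \]

\subsection{The $s=1/4$ case}

\begin{thm}[Wan {\cite[Theorem 3]{Wan}}]\label{thm3}
If $0<k<1$, then
\[ \sum_{n=0}^\infty\frac{(\frac14)_n(\frac34)_n}{n!^2}P_n(x)z^n\sum_{j=0}^3C_jn^j=\frac{3\sqrt2\,(1+3k)^{5/2}(1+3k^2)}{(1+k)\pi}, \]
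where
\begin{align*}
x&=\frac{(1+k)(1-4k+7k^2)}{(1-3k)(1+3k^2)},\qquad z=\frac{(1+k)(1-3k)(1+3k^2)}{(1+3k)^2},\\
C_3&=16(k-1)^2k^2(8+15k+9k^2)^2/(1+k)^2,\\
C_2&=48(k-1)k(8-15k+27k^2+27k^3+81k^4),\\
C_1&=(4-33k+45k^2)(4-17k+17k^2-3k^3+63k^4),\\
C_0&=3(1-3k)^4(1+k+2k^2).
\end{align*}
\end{thm}

\begin{proof}
Take $t=k(1-k)/(1+3k)\in(0,1/9]$ and $w=\sqrt{1-t}=(1+k)/\sqrt{1+3k}$. Here
\begin{gather*}
b=(1-t)(1-7t),\qquad d=(1-t)(1-3t)^2(1-9t),\qquad \Delta=32t^3(1-t),\\
\kappa=8,\qquad \mu=\frac{3-4t}{2t(1-t)},\qquad \nu=-\frac{3(1-3t)}{2t} .
\end{gather*}
Condition (ii) holds because $0<b<1$ and $(1-b)^2-\Delta=t^2(8-9t)^2$. Conditions (i) and (iii) hold with
\begin{gather*}
A=3tw,\qquad B=(1+12t)w,\qquad D=(1-3t)(1-9t)w,\\
\gamma=-\frac3{2tw},\qquad h=\frac{8(2-3t)}w,\qquad D'=-\frac{25-144t+135t^2}{2w} .
\end{gather*}
So the sum \eqref{general} is $\sqrt2/\pi$. Multiply it by $3(1-3t)/w$ and apply \eqref{shift}. The factor multiplying $c_np_n$ becomes
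\begin{align*}
&\frac{16R(n)}{1-t}+3(1-3t)\bigl(3t+(1+12t)n\bigr)\\
&\quad=\frac{16t^2(8-9t)^2}{1-t}n^3-48t(8-63t+81t^2)n^2\\
&\qquad+(4-45t)(4-41t+63t^2)n+3(1-9t)^2(1-2t).
\end{align*}
Multiplication by $(1+3k)^3$ gives the theorem.
\end{proof}

\subsection{The $s=1/3$ case}

\begin{thm}[Wan {\cite[Theorem 4]{Wan}}]\label{thm4}
If $0<k<1$, then
\[ \sum_{n=0}^\infty\frac{(\frac13)_n(\frac23)_n}{n!^2}P_n(x)z^n\sum_{j=0}^3C_jn^j=\frac{\sqrt3\,(1+2k)^4(1-2k+4k^2)}{\pi}, \]
where
\begin{align*}
x&=\frac{1-4k+6k^2-4k^3+10k^4}{(1-2k-2k^2)(1-2k+4k^2)},\\
z&=\frac{(1+k+k^2)(1-2k-2k^2)(1-2k+4k^2)}{(1+2k)^3},\\
C_3&=9(k-1)^2k^2(3+4k+2k^2)^2(3+2k+4k^2)^2/(1+k+k^2),\\
C_2&=27(k-1)k(9-18k+10k^2+12k^3+60k^4+160k^5\\
&\qquad+240k^6+192k^7+64k^8),\\
C_1&=9-144k+540k^2-584k^3+314k^4-228k^5-1256k^6\\
&\qquad-1072k^7+768k^8+2560k^9+1280k^{10},\\
C_0&=2(1-2k-2k^2)^2(1-10k+12k^2-24k^3+16k^4+32k^6).
\end{align*}
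\end{thm}

\begin{proof}
Take $t=k(1-k)/(1+2k)\in(0,1-\sqrt3/2]$. Here
\begin{gather*}
b=(1-t)(1-8t+10t^2),\qquad d=(1-t)^2(1-4t)^2(1-8t+4t^2),\\
\Delta=36t^4(1-t)^2,\quad \kappa=9,\quad \mu=\frac{2-3t}{t(1-t)},\quad \nu=-\frac{2(1-t)(1-4t)}t .
\end{gather*}
Condition (ii) holds because $0<b<1$ and $(1-b)^2-\Delta=t^2(3-2t)^2(3-4t)^2$. Conditions (i) and (iii) hold with
\begin{gather*}
A=2t(1-t),\quad B=(1-t)(1+6t),\quad D=(1-t)(1-4t)(1-8t+4t^2),\\
\gamma=-2/t,\qquad h=9(1-2t),\qquad D'=-13+96t-156t^2+64t^3 .
\end{gather*}
So the sum \eqref{general} is $\sqrt3/(2\pi)$. Multiply it by $2(1-4t)$ and apply \eqref{shift}. The factor multiplying $c_np_n$ becomes
\begin{align*}
&\frac{9R(n)}{1-t}+2(1-t)(1-4t)\bigl(2t+(1+6t)n\bigr)\\
&\quad=\frac{9t^2(3-2t)^2(3-4t)^2}{1-t}n^3-27t(9-90t+244t^2-224t^3+64t^4)n^2\\
&\qquad+(9-234t+1818t^2-4832t^3+4480t^4-1280t^5)n\\
&\qquad+2(1-8t+4t^2)(1-16t+48t^2-32t^3).
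\end{align*}
Multiplication by $(1+2k)^5$ gives the theorem.
\end{proof}

\section{Concluding remarks}

In all four families the telescoping term is $h\,n^2c_np_{n-1}$, and the cubic is a multiple of $R(n)$ plus a linear polynomial. The leading coefficient of $R$ is $1-2xz+z^2$, which accounts for the square factor in every $C_3$. Where $D$ vanishes, \eqref{general} is already a series of the form \eqref{shape} with linear $C$. We have not treated the further examples in \cite{Wan}, such as those with $s=1/6$ and those of Orr type.

\subsection{Computational notes}

The following expansions may help in checking the proof of Theorem \ref{thm1}. For $V$ one uses
\begin{gather*}
D=1-7t+7t^2-t^3,\qquad (3-t)b=3-13t+t^2+t^3,\\
(3-t)(1-t)(1+5t)=3+11t-19t^2+5t^3 .
\end{gather*}
For $Q$ one uses $d=1-8t+14t^2-8t^3+t^4$ and
\[ 4R(n)=4(1-2b+d)n^3+12(d-b)n^2+(9d-6b)n+2d-b . \]
In the return to $k$, the longest step is
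\begin{align*}
C_1&=4(1+k)^4-44(k+2k^2-2k^4-k^5)+127(k^2-2k^4+k^6)\\
&\quad-72(k^3-2k^4+2k^6-k^7)+9k^4(1-k)^4 .
\end{align*}

\end{document}
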